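\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title[Matrix generators modulo prime powers]
{Short segments of matrix generators modulo prime powers: a self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


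\begin{abstract}
M\'erai and Shparlinski have bounded exponential sums over very short
segments of the sequence $A^n\vu$ modulo a power of a fixed prime, where $A$
is an integer $d\times d$ matrix. Their proof quotes Ford's explicit
Vinogradov mean value theorem and Korobov's inequality for double Weyl sums,
and studies multiplicative orders modulo powers of a prime ideal. We give a
short proof which needs none of these. It uses the $p$-adic logarithm of a
matrix and a crude mean value estimate for congruences, which we prove in
full. The hypotheses become weaker, and a factor $(\log d)^2$ disappears from
the exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix generators modulo prime powers}

Fix a prime $p$ and an integer $d\times d$ matrix $A$ with characteristic
polynomial
$$
f(X)=X^d-a_{d-1}X^{d-1}-\ldots-a_0=(X-\gamma_1)\cdots(X-\gamma_d),
\qquad p\nmid a_0 .
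$$
Starting from $\vu\in\Z^d$, the \emph{matrix generator} outputs the vectors
$A^n\vu$ modulo $p^t$. Its period divides the order $\tau_t$ of $A$ modulo
$p^t$. The distribution of the first $N$ outputs is governed by the sums
$$
S_{p^t}(N;\vu,\vv)=\sum_{n=0}^{N-1}\e\left(u_n/p^t\right),
\qquad u_n=\vv A^n\vu,
$$
where $\vv\in\Z^d$ is a row vector and $\e(z)=\exp(2\pi i z)$. We measure the
length of the sum by
$$
\rho=\frac{\log N}{t\log p}\mand \rho_0=\min\{1,\rho\}.
$$
We call $f$ \emph{nondegenerate} if no $\gamma_i$, and no $\gamma_i/\gamma_j$
with $i\ne j$, is a root of unity.

For $d\ge2$, M\'erai and Shparlinski~\cite[Theorem~1.1]{MeSh} have proved that
\begin{equation}
\label{eq:MS}
|S_{p^t}(N;\vu,\vv)|\le cN^{1-\eta\rho^2/(d^4(\log d)^2)},
\qquad 1\le N\le\tau_t,
\end{equation}
with $c=c(f,p)$ and an absolute constant $\eta>0$. They assume that $f$ is
nondegenerate and squarefree modulo $p$, and that the pair $(\vu,\vv)$ is
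\emph{proper}, meaning that modulo $p$ the sequence $(u_n)$ obeys no linear
recurrence of order below $d$. The bound is nontrivial once $\log N$ exceeds a
large multiple of $t^{2/3}$. The purpose of this paper is to give a simpler
proof of it.

\subsection{Our results}

We obtain~\eqref{eq:MS} in a slightly stronger form.

\begin{theorem}
\label{thm:main}
Let $d\ge 1$, let $f$ be nondegenerate with $p\nmid a_0$, and suppose that
$p\nmid u_n$ for at least one $n\ge0$. Put $\eta=10^{-9}$. There is a constant
$c$, depending only on $f$ and $p$, such that for every $t\ge1$
\begin{align}
|S_{p^t}(N;\vu,\vv)|&\le cNp^{-\eta t\rho_0^3/d^4}, && N\ge1,
\label{eq:all N}\\
|S_{p^t}(N;\vu,\vv)|&\le cN^{1-\eta\rho^2/d^4}, && 1\le N\le\tau_t .
\label{eq:main}
\end{align}
\end{theorem}

For a proper pair, $(u_n)$ does not vanish identically modulo $p$.
Hence~\eqref{eq:main} contains~\eqref{eq:MS}, with $10^{-9}(\log 2)^2$ as the
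absolute constant there.

Let $D(N)$ be the \emph{discrepancy} of the points $p^{-t}A^n\vu$ modulo $1$,
$0\le n<N$. This is the supremum, over boxes in $[0,1)^d$, of the absolute
difference between the proportion of the points in the box and its volume. The
usual deduction recovers~\cite[Theorem~1.2]{MeSh} as well.

\begin{theorem}
\label{thm:discr}
Let $f$ be nondegenerate and irreducible modulo $p$, with $p\nmid a_0$, and let
$\vu\not\equiv\mathbf{0}\pmod p$. Then
$$
D(N)\le c_0N^{-\eta\rho^2/(4d^4)},\qquad 1\le N\le\tau_t,
$$
where $\eta=10^{-9}$ and $c_0$ depends only on $f$ and $p$.
\end{theorem}

\subsection{Related results and methods}

For $d=1$, a bound of this strength is due to Korobov~\cite{Kor}.
Vandehey~\cite{Van} has treated that case by an elementary differencing
method, which however needs $\log N$ to be at least of order $t/\log t$.
Complete sums with arbitrary $d$ have been estimated by
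Shparlinski~\cite{Shp}.

We keep the outline of~\cite{Kor,MeSh}, which goes back to
Postnikov~\cite{Pos} and Vinogradov~\cite{Vin}: shift $n$ by a multiple of
$xy$, expand in powers of $xy$, and apply H\"older's inequality in both
variables. The idea of examining $d$ consecutive coefficients of the expansion
together is taken from~\cite{MeSh,Shp}.

The simplification comes from the fact that, for an expansion of degree $r$,
the argument ends by extracting a root of order about $r^4$. Every loss of size
$p^{O(r^4)}$ is therefore harmless, and crude tools suffice.

\begin{itemize}
\item The $p$-adic orders of the useful coefficients may be allowed to grow
linearly. Such a bound follows from the invertibility of two fixed matrices
(Lemma~\ref{lem:exp}), and replaces all of~\cite[Section~2]{MeSh}. The $p$-adic
interpolation used here is the classical method of Skolem~\cite{Sko}.

\item Ford's theorem~\cite[Theorem~3]{Ford}, whose proof needs efficient
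differencing and explicit estimates for primes, is replaced by
Lemmas~\ref{lem:Linnik} and~\ref{lem:step}. They concern congruences modulo
powers of the given prime $p$ only.

\item For congruences, orthogonality takes the place of Korobov's
inequality~\cite[Lemma~3]{Kor}; see Lemma~\ref{lem:double}. No logarithmic
factors arise, and one choice of parameters serves for long and short segments
alike.
\end{itemize}

Our mean value argument is a variant of the $p$-adic iteration of
Linnik~\cite{Lin} and Karatsuba~\cite{Kar}, with the auxiliary primes replaced
by a form of the broad--narrow alternative of Bourgain and Guth~\cite{BoGu}.
The closest earlier argument known to us is that of Cook, Hughes, Li, Mudgal,
Robert and Yung~\cite{CHLMRY}. They combine these two ideas over $\Q_q$, for a
fixed degree and a prime $q$ exceeding it. Sharp mean value estimates modulo
prime powers, again for a fixed degree, are due to Wooley~\cite{Wool}. In our
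setting the prime is fixed and the degree grows.

\subsection{Notation}

We write $U\ll V$ if $|U|\le cV$ with $c$ depending only on $f$ and $p$. The
ring of $p$-adic integers is $\Z_p$, and $\nu_p$ is the $p$-adic valuation,
with $\nu_p(0)=\infty$. A finite set $\cF$ has $\#\cF$ elements.

\section{Power series for linear recurrence sequences}

\begin{lemma}
\label{lem:exp}
Under the hypotheses of Theorem~\ref{thm:main}, there are positive integers
$\tau$ and $\kappa$, depending only on $f$ and $p$, with the following
property. For each $n\ge0$ there are $\beta_{n,j}\in\Z_p$ such that
$$
u_{n+\tau z}=\sum_{j=0}^\infty\beta_{n,j}z^j,\qquad z=0,1,\ldots,
$$
and
$$
\min_{0\le i<d}\nu_p(\beta_{n,j+i})\le\kappa(j+1),\qquad j=0,1,\ldots .
$$
\end{lemma}

\begin{proof}
Put $\vw_n=(u_n,\ldots,u_{n+d-1})^T$. By the Cayley--Hamilton theorem,
$\vw_{n+1}=C\vw_n$, where $C$ is the companion matrix of $f$. Since $C$ is
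invertible modulo $p$ and some $\vw_n$ is nonzero modulo $p$, every $\vw_n$ is
nonzero modulo $p$.

Let $\tau$ be the order of $C$ modulo $p^2$. The $p$-adic logarithm
$L=\log(C^\tau)$ has entries in $p^2\Z_p$, and $C^{\tau z}=\exp(zL)$. The
expansion thus holds with $\beta_{n,j}$ equal to the first coordinate of
$L^j\vw_n/j!$. This lies in $\Z_p$ because $\nu_p(j!)\le j$.

Over a splitting field of $f$ over $\Q_p$, the eigenvector
$(1,\gamma_i,\ldots,\gamma_i^{d-1})^T$ of $C$ is also an eigenvector of $L$,
and its eigenvalue $\vartheta_i$ satisfies $\exp\vartheta_i=\gamma_i^\tau$. By
nondegeneracy, $0,\vartheta_1,\ldots,\vartheta_d$ are distinct. In particular,
$L$ is invertible. Let $U$ be the matrix formed by the first rows of
$I,L,\ldots,L^{d-1}$. It maps the above eigenvectors to the linearly
independent vectors $(1,\vartheta_i,\ldots,\vartheta_i^{d-1})^T$, so it is
invertible too.

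Choose $\kappa\ge1$ such that $p^\kappa L^{-1}$ and $p^\kappa U^{-1}$ have
entries in $\Z_p$. By the definition of $U$,
$$
\vw_n=L^{-j}U^{-1}
\bigl(j!\,\beta_{n,j},\ldots,(j+d-1)!\,\beta_{n,j+d-1}\bigr)^T .
$$
If these $d$ coefficients all had valuation greater than $\kappa(j+1)$, then
$\vw_n$ would vanish modulo $p$, which it does not.
\end{proof}

\section{Exponential sums with polynomials}

\subsection{A mean value estimate modulo prime powers}

In this section $r\ge2$ and $b,t\ge1$ are arbitrary integers, and
$$
w=br .
$$
A \emph{phase} is a real polynomial of degree at most $r$. Two phases are
identified if their coefficients of $X,\ldots,X^r$ agree modulo $1$. For a
phase $g$ and integers $0\le m\le\ell$ and $0\le\xi<p^m$, put
$$
E_\ell(g)=\Biggl|\frac1{p^\ell}\sum_{x=0}^{p^\ell-1}\e(g(x))\Biggr|
\mand
E_\ell(g;\xi,m)=E_{\ell-m}\bigl(g(\xi+p^mX)\bigr).
$$
Thus $E_\ell(g;\xi,m)$ is the absolute value of the mean of $\e(g(x))$ over
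those $x\in[0,p^\ell)$ that lie in the class $\xi$ modulo $p^m$.

Let $\cH$ be the group of phases with coefficients in $p^{-w}\Z$, so that
$\#\cH=p^{wr}=p^{br^2}$. We begin with a form of Linnik's lemma which is valid
for every prime.

\begin{lemma}
\label{lem:Linnik}
Let $1\le m\le b$ and $\ell\ge w$, and let $\xi_1,\ldots,\xi_r\in[0,p^m)$ be
distinct integers. For any phase $g_0$,
$$
\sum_{g\in g_0+\cH}\,\prod_{i=1}^rE_\ell(g;\xi_i,m)^2\le p^{mr^2}.
$$
\end{lemma}

\begin{proof}
For $1\le i\le r$, choose $x_i$ and $y_i$ independently and uniformly among
the integers in $[0,p^\ell)$ congruent to $\xi_i$ modulo $p^m$. Expanding the
squares and using orthogonality, we bound the sum by $p^{wr}$ times the
probability that
\begin{equation}
\label{eq:system}
x_1^j+\ldots+x_r^j\equiv y_1^j+\ldots+y_r^j\pmod{p^w},\qquad 1\le j\le r.
\end{equation}
By Newton's identities, $r!$ times any elementary symmetric function of $r$
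variables is an integer polynomial in their first $r$ power sums.
So~\eqref{eq:system} implies
$$
r!\prod_{j=1}^r(X-x_j)\equiv r!\prod_{j=1}^r(X-y_j)\pmod{p^w}.
$$
Substitute $X=y_i$. Since $\nu_p(r!)\le r-1$ and $\nu_p(y_i-x_j)\le m-1$ for
$j\ne i$, we get
$$
y_i\equiv x_i\pmod{p^{w-(r-1)m}},\qquad 1\le i\le r.
$$
Here $m\le w-(r-1)m\le\ell$. Given $x_1,\ldots,x_r$, these $r$ events are
therefore independent, each of probability $p^{rm-w}$. Hence the sum is at most
$p^{wr}p^{r(rm-w)}=p^{mr^2}$.
\end{proof}

For an integer $h\ge0$, let $\cG_h$ be the finite set of phases
$p^{-t}F(p^hX)$ with $F\in\Z[X]$ of degree at most $r$, and define
$$
J(h,\ell,k)=\sum_{g\in\cG_h}E_\ell(g)^k .
$$

\begin{lemma}
\label{lem:step}
For $h\ge0$, $\ell\ge w$ and $k\ge4r^2$, we have
$$
J(h,\ell,k+2r)\le(2pr)^kp^b\,J(h+b,\ell-b,k).
$$
\end{lemma}

\begin{proof}
Given $g\in\cG_h$, call a class $\xi$ modulo $p^m$ \emph{heavy} if
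$E_\ell(g;\xi,m)\ge E_\ell(g)/2$. Let $m$ be the largest integer in $[0,b]$
for which fewer than $r$ classes modulo $p^m$ are heavy. It exists because
$m=0$ qualifies. By the triangle inequality,
$$
E_\ell(g)\le\tfrac12E_\ell(g)+rp^{-m}\max_\xi E_\ell(g;\xi,m),
$$
and the maximum does not decrease when we pass to the finer classes modulo
$p^b$. So we can select $\xi\in[0,p^b)$ such that
\begin{equation}
\label{eq:narrow}
E_\ell(g)\le2rp^{-m}E_{\ell-b}(g^*),\qquad g^*=g(\xi+p^bX)\in\cG_{h+b}.
\end{equation}

Let $\cF$ be the set of all $g\in\cG_h$ that lead to one given triple
$(m,\xi,g^*)$. If the difference of two members of $\cF$ is written as
$\sum_j\delta_j(X-\xi)^j$, then $p^{bj}\delta_j\in\Z$ for $1\le j\le r$. Hence
$\cF$ lies in a single coset of $\cH$. We claim that
\begin{equation}
\label{eq:broad}
\sum_{g\in\cF}E_\ell(g)^{2r}\le4^rp^{2(m+1)r^2}.
\end{equation}
If $m=b$, this follows from $\#\cF\le p^{br^2}$. If $m<b$, then by the
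maximality of $m$ each $g\in\cF$ has $r$ distinct heavy classes
$\xi_1,\ldots,\xi_r$ modulo $p^{m+1}$, and
$$
E_\ell(g)^{2r}\le4^r\prod_{i=1}^rE_\ell(g;\xi_i,m+1)^2 .
$$
Applying Lemma~\ref{lem:Linnik} to each of the at most $p^{(m+1)r}$ possible
tuples $(\xi_1,\ldots,\xi_r)$, we obtain~\eqref{eq:broad}.

In $E_\ell(g)^{k+2r}$, we now estimate $k$ factors by~\eqref{eq:narrow} and the
other $2r$ by~\eqref{eq:broad}. Summation over the triples $(m,\xi,g^*)$ gives
$$
J(h,\ell,k+2r)\le(2r)^k\,4^rp^{2r^2}p^b\,J(h+b,\ell-b,k)
\sum_{m=0}^bp^{m(2r^2-k)} .
$$
The last sum is at most $2$, and $2\cdot4^rp^{2r^2}\le p^{4r^2}\le p^k$.
\end{proof}

\begin{cor}
\label{cor:mean}
We have $J(0,2w,6r^2)\le p^{12r^4+w+t^2/(2w)}$.
\end{cor}

\begin{proof}
Applying Lemma~\ref{lem:step} $r$ times and using $2pr\le p^{2r}$, we get
$$
J(0,2w,6r^2)\le(2pr)^{6r^3}p^wJ(w,w,4r^2)\le p^{12r^4+w}\,\#\cG_w .
$$
The coefficient of $X^j$ of a phase in $\cG_w$ takes $p^{\max\{0,t-wj\}}$
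values modulo $1$, and
$$
\sum_{j=1}^r\max\{0,t-wj\}\le\int_0^{t/w}(t-wx)\,dx=\frac{t^2}{2w}.
$$
Thus $\#\cG_w\le p^{t^2/(2w)}$.
\end{proof}

\subsection{Double sums}

\begin{lemma}
\label{lem:double}
Let $c_1,\ldots,c_r\in\Z$, and put $q_j=p^t/\gcd(c_j,p^t)$ and $P=p^{2w}$. Then
$$
\sigma=\frac1{P^2}\Biggl|\sum_{x,y=0}^{P-1}
\e\left(\frac{c_1xy+\ldots+c_rx^ry^r}{p^t}\right)\Biggr|
$$
satisfies
$$
\sigma^{36r^4}\le\frac{p^{24r^4+2w+t^2/w}}{q_1\cdots q_r}.
$$
\end{lemma}

\begin{proof}
Put $k=6r^2$ and $J=J(0,2w,k)$. Below, $\vz$ and $\vl$ run over
$(\Z/p^t\Z)^r$. Let
$$
T(\vz)=\frac1P\sum_{x=0}^{P-1}\e\left(\frac{z_1x+\ldots+z_rx^r}{p^t}\right),
\qquad\text{so that}\qquad \sum_{\vz}|T(\vz)|^k=J .
$$
As $k$ is even, multiplying out gives
$$
|T(\vz)|^k=\sum_{\vl}\mu(\vl)\,\e\left(\vz\cdot\vl/p^t\right)
$$
with weights $\mu(\vl)\ge0$ of total mass $1$. By Fourier inversion,
$\mu(\vl)\le p^{-tr}J$. H\"older's inequality yields
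$$
\sigma^k\le\frac1P\sum_{y=0}^{P-1}|T(c_1y,\ldots,c_ry^r)|^k
=\sum_{\vl}\mu(\vl)\,T(c_1\lambda_1,\ldots,c_r\lambda_r).
$$
A second application, with the weights $\mu(\vl)$, gives
$$
\sigma^{k^2}\le p^{-tr}J\sum_{\vl}|T(c_1\lambda_1,\ldots,c_r\lambda_r)|^k
\le\frac{J^2}{q_1\cdots q_r},
$$
because the kernel of $\vl\mapsto(c_1\lambda_1,\ldots,c_r\lambda_r)$ has
$p^{tr}/(q_1\cdots q_r)$ elements. Corollary~\ref{cor:mean} completes the
proof.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:main}}

We may suppose that $N\ge2$, so that $\rho_0>0$. Put
$$
M=\left\lceil\frac{74}{\rho_0}\right\rceil,\quad r=2dM,\quad
s=\left\lceil\frac tr\right\rceil,\quad
b=\left\lceil\frac{8t}{Mr}\right\rceil,\quad w=br .
$$
Since $M\le75/\rho_0$ and $144\cdot2^4\cdot75^3<10^9$, the
bound~\eqref{eq:all N} follows from
\begin{equation}
\label{eq:goal}
S_{p^t}(N;\vu,\vv)\ll Np^{-Mt/(144r^4)} .
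\end{equation}
This is trivial for $t<r^2$, so let $t\ge r^2$. Then
\begin{equation}
\label{eq:sizes}
s\le t/M\mand 8t/M\le w\le9t/M .
\end{equation}

Take $\tau$, $\kappa$ and $\beta_{n,j}$ from Lemma~\ref{lem:exp}, and let
$P=p^{2w}$. For $0\le x,y<P$, replacing $n$ by $n+\tau p^sxy$ changes our sum
by at most $2\tau p^{s+4w}$. Averaging over $x$ and $y$, we find that
\begin{equation}
\label{eq:shift}
|S_{p^t}(N;\vu,\vv)|\le\sum_{n=0}^{N-1}\sigma_n+2\tau p^{s+4w},
\end{equation}
where
$$
\sigma_n=\frac1{P^2}\Biggl|\sum_{x,y=0}^{P-1}
\e\left(u_{n+\tau p^sxy}/p^t\right)\Biggr| .
$$
By~\eqref{eq:sizes} and the inequality $N\ge p^{\rho_0t}\ge p^{74t/M}$, we have
$$
p^{s+4w}\le p^{37t/M}\le Np^{-37t/M},
$$
which is acceptable for~\eqref{eq:goal}.

Fix $n$ and choose integers $c_j\equiv\beta_{n,j}p^{sj}\pmod{p^t}$. As
$sr\ge t$,
$$
u_{n+\tau p^sxy}\equiv u_n+c_1xy+\ldots+c_rx^ry^r\pmod{p^t},
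$$
so $\sigma_n$ has the form considered in Lemma~\ref{lem:double}. Split
$\{1,\ldots,r/2\}$ into $M$ blocks of $d$ consecutive integers. By
Lemma~\ref{lem:exp}, each block contains an index $j$ with
$\nu_p(\beta_{n,j})\le\kappa r$. Since $sj\le t/2+r$, this index has
$q_j\ge p^{t/2-(\kappa+1)r}$. Therefore
$$
q_1\cdots q_r\ge p^{Mt/2-(\kappa+1)r^2}.
$$
On the other hand, \eqref{eq:sizes} and $M\ge12$ give
$$
2w+t^2/w\le18t/M+Mt/8\le Mt/4 .
$$
Lemma~\ref{lem:double} now shows that
$$
\sigma_n^{36r^4}\le p^{(\kappa+25)r^4-Mt/4},
$$
and so $\sigma_n\ll p^{-Mt/(144r^4)}$. Together with~\eqref{eq:shift}, this
proves~\eqref{eq:goal} and hence~\eqref{eq:all N}.

Finally, let $N\le\tau_t$. The ring $\F_p[A]$ has at most $p^d$ elements, so
$\tau_1\le p^d$. Also $\tau_{i+1}\le p\tau_i$ by the binomial theorem. Thus
$N\le p^{t+d}$, that is, $\rho\le1+d/t$. It follows that
$t\rho^3\le t\rho_0^3+(d+1)^3$, and
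\begin{equation}
\label{eq:rho}
N^{\rho^2}=p^{t\rho^3}\ll p^{t\rho_0^3}.
\end{equation}
Hence~\eqref{eq:all N} implies~\eqref{eq:main}, after enlarging $c$. \qed

\subsection{Proof of Theorem~\ref{thm:discr}}

The Koksma--Sz\"usz inequality, see~\cite[Theorem~1.21]{DrTi}, states that for
every integer $V\ge1$
$$
D(N)\ll\frac1V+\frac1N
\sum_{\substack{\vv\in\Z^d\setminus\{\mathbf 0\}\\ |v_1|,\ldots,|v_d|\le V}}
\frac{|S_{p^t}(N;\vu,\vv)|}{\prod_{j=1}^d\max\{1,|v_j|\}},
$$
with an implied constant depending only on $d$. We use it with
$V=\lfloor\Delta\rfloor$, where $\Delta=p^{\eta t\rho_0^3/d^4}\le p^{t/2}$.

Each $\vv$ in the sum equals $p^\nu\vv'$ with $\nu\le t/2$ and
$\vv'\not\equiv\mathbf 0\pmod p$. As $f$ is irreducible modulo $p$, the vectors
$A^n\vu$ span $\F_p^d$, so $p\nmid\vv'A^n\vu$ for some $n$. Replacing $t$ by
$t-\nu\ge t/2$ does not decrease $\rho_0$. Thus~\eqref{eq:all N} gives
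$$
S_{p^t}(N;\vu,\vv)=S_{p^{t-\nu}}(N;\vu,\vv')\ll N\Delta^{-1/2}.
$$
Consequently
$$
D(N)\ll\Delta^{-1}+(1+\log\Delta)^d\Delta^{-1/2}\ll\Delta^{-1/4},
$$
and the theorem follows from~\eqref{eq:rho}. \qed

\section{Comments}

Corollary~\ref{cor:mean} is much less precise than Ford's theorem, and the
choice of parameters makes up for this. In~\cite{MeSh} the variables $x$ and
$y$ run up to $p^s$, which is essentially the step of the shift. Here they run
up to $p^{2w}$, with $w$ of order $ds$. The loss $p^{t^2/w}$ in
Lemma~\ref{lem:double} is then outweighed by the denominators $q_j$, even
though only one in every $d$ of them is known to be large.

The value $\eta=10^{-9}$ has not been optimised. The constant $c$ is effective,
and depends on $f$ only through $d$ and the integers $\tau$ and $\kappa$ of
Lemma~\ref{lem:exp}.

\end{document}
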